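\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{infthm}{Informal Theorem}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\tO}{\tilde{O}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}

\title{Cut-Equivalent Trees from Min-Cut Queries on a Budget}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Min-Cut data structure preprocesses a capacitated undirected graph and then lists the edges of a minimum cut between two query nodes, in time roughly proportional to their number. Abboud, Krauthgamer and Trabelsi (FOCS 2020) proved that, in every minor-closed family of graphs, such a data structure yields an essentially equally fast construction of a cut-equivalent (Gomory--Hu) tree, even if all its queries must share one source.

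We give a short proof of their theorem in full generality. The algorithm picks a random source, asks about independent random targets, and abandons the $i$th query when it exceeds a time budget proportional to $1/i$. The work is thus bounded by a harmonic sum, and one expectation calculation shows that the completed queries make enough progress. For preprocessing time $t_p$ and query time $t_{mc}$ per reported edge, the tree is built in time $O(t_p(m)\log n+m\cdot t_{mc}(m)\log^2 n)$.
\end{abstract}

\section{Introduction}

Let $G=(V,E,c)$ be an undirected graph with $n$ nodes, $m$ edges and polynomially bounded capacities. A \emph{Min-Cut query} names two nodes $s,t$ and asks for the edges of a minimum $st$-cut. Gomory and Hu~\cite{GH61} showed that the answers to all these queries can be encoded in one weighted tree on $V$, called a \emph{cut-equivalent tree}. Once the tree is available, a query can be answered in polylogarithmic time per reported edge.

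Abboud, Krauthgamer and Trabelsi~\cite{AKT20} proved a converse: any data structure for Min-Cut queries, even one with a fixed source, can be used to build the tree with polylogarithmic overhead. Their reduction stays inside any minor-closed family that contains $G$, and it gave the first near-linear time construction for graphs of bounded treewidth.

The difficulty is that the reduction pays for the length of each answer. One answer can have $\Omega(m)$ edges, so asking about all $n-1$ targets is too slow, and we cannot tell in advance which targets are expensive. The proof in~\cite{AKT20} finds a good source using a lemma on tournaments, and recognizes useful targets using auxiliary Max-Flow queries. It explores their cuts with a dynamic-connectivity structure, and bounds repeated work by analyzing an adaptive random process along each root-to-leaf path of the tree. It then removes the Max-Flow queries by running many sources and many targets simultaneously, and revisits the analysis for the modified process.

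\begin{question}
Can the reduction succeed without identifying a good source or the useful targets?
\end{question}

\subsection{Our Results}

We show that it can, and obtain a short proof of the main result of~\cite{AKT20}.

\begin{infthm}[\cite{AKT20}; see Theorems~\ref{thm:main} and~\ref{thm:converse}]
In every minor-closed family of graphs, the following are equivalent, allowing randomization in the construction:
\begin{enumerate}
\item a cut-equivalent tree can be built in near-linear time;
\item after near-linear preprocessing, all Min-Cut queries can be answered in $\tO(1)$ time per reported edge;
\item the same holds for the queries that share a fixed source.
\end{enumerate}
\end{infthm}

The substantial implication is from the third statement to the first. Each recursive call of our algorithm draws one source and never tests it. It draws the targets independently and gives each a time budget that is fixed in advance. Cuts are explored by ordinary graph search. None of the five devices listed above is needed, and they are replaced by a single calculation (Lemma~\ref{lem:progress}). The only outside results used for this implication are the existence of cut-equivalent trees and the Isolation Lemma. We do not address the separate results of~\cite{AKT20} on approximation and on flow-equivalent trees.

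\paragraph{Earlier work.}
The recursion on contracted graphs is due to Gomory and Hu. Splitting along many cuts from a random source goes back to Bhalgat, Hariharan, Kavitha and Panigrahi~\cite{BHKP07}. From~\cite{AKT20} we retain that framework, the linear bound on the total size of the contracted graphs, and the random perturbation of capacities (see also~\cite{BENW16}). We include proofs of these ingredients.

Two other ideas are close to ours. Li and Panigrahi~\cite[Lemma~2.3]{LP21} use the fact that a target whose side has $a$ terminals, sampled with probability about $1/a$, cuts off $\Omega(1)$ terminals in expectation. They find these sides as isolating cuts, and lose a logarithmic factor to overlaps between sampling rates. Running about $m/B$ local searches with budget $B$ each is a familiar device from local cut algorithms, e.g.~\cite{FNSYY20}. Our contribution is to combine these two ideas for a black-box data structure, and to show that overlaps and abandoned queries together cost only a constant factor in progress.

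Later reductions for cut-equivalent trees start from other primitives. Some use all the single-source cuts or their values, which our data structure may be too slow to supply, and some use minimum cuts between \emph{sets} of nodes; see~\cite{AKLPST22,Kol22,AKLP25,KK26}. Merging a set of nodes can leave a minor-closed family, for example by destroying planarity. The simple reduction to maximum flow in~\cite{KPYY25} has near-linear total size for unweighted graphs. As stated, these results do not give Theorem~\ref{thm:main}.

\subsection{Preliminaries}

Graphs are connected and simple, with $n\ge2$. Capacities are positive integers of $O(\log n)$ bits, where $n$ always refers to the input graph. \emph{Contracting} a set of nodes merges it into one node, discards loops, and replaces parallel edges by one edge of their total capacity. The \emph{volume} $\vol(S)$ of a node set is the sum of the unweighted degrees of its nodes.

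Both sides of a minimum $st$-cut induce connected subgraphs. Indeed, if the side of $s$ had a component avoiding $s$, moving that component to the other side would remove at least one edge from the cut and add none.

Deleting an edge from a tree on $V$ defines a cut of $G$. A weighted tree on $V$ is \emph{cut-equivalent} if, for all $s\ne t$, every lightest edge on its $st$-path defines a minimum $st$-cut of $G$ and has weight equal to the capacity of that cut. Every graph has such a tree~\cite{GH61}. In particular, each tree edge defines a minimum cut between its own endpoints.

A \emph{fixed-source Min-Cut data structure} for a family $\calF$ receives a capacitated graph $H\in\calF$ with $M$ edges and a node $p$, and preprocesses them in time $t_p(M)$. Given a node $u\neq p$, it lists the $\ell$ edges of a minimum $pu$-cut in at most $\ell\cdot t_{mc}(\ell)$ steps. This is the output sensitive model of~\cite{AKT20}. We make the usual assumption that $t_p(x)/x$ and $t_{mc}(x)$ are nondecreasing and at least $1$; such regularity is implicit in~\cite{AKT20} when times are summed over subproblems.

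\section{Algorithm for a Cut-Equivalent Tree}

The following is Theorem~3.1 of~\cite{AKT20}, with explicit logarithmic factors.

\begin{theorem}\label{thm:main}
Let $\calF$ be a minor-closed family that has a deterministic fixed-source Min-Cut data structure with time bounds $t_p$ and $t_{mc}$, and fix an integer $\gamma\ge1$. There is a randomized algorithm that, given a capacitated graph $G\in\calF$, with probability at least $1-n^{-\gamma}$ constructs a cut-equivalent tree of $G$ in time
\[
O\big(t_p(m)\log n+m\cdot t_{mc}(m)\log^2 n\big).
\]
\end{theorem}

For treewidth at most $w$, the data structure of Arikati, Chaudhuri and Zaroliagis~\cite{ACZ98} has preprocessing time $2^{2^{O(w)}}n\log n$ and $t_{mc}=2^{2^{O(w)}}$. We thus also recover the application in~\cite{AKT20}.

\begin{corollary}
With high probability, a cut-equivalent tree of a graph of treewidth at most $w$ can be built in time $2^{2^{O(w)}}n\log^2 n$.
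\end{corollary}

We work under the following assumption, which is removed in Section~\ref{sec:perturb}.

\begin{assumption}\label{ass:unique}
For every two nodes $s\neq t$, the minimum $st$-cut in $G$ is unique.
\end{assumption}

\paragraph{Auxiliary graphs.}
Fix a cut-equivalent tree $T$ of $G$. A \emph{super-node} is a nonempty set $U\subseteq V$ that is connected in $T$. The components of $T-U$ are the \emph{branches} of $U$, and each is attached to $U$ by exactly one edge of $T$. Contracting every branch turns $G$ into the \emph{auxiliary graph} $G_U$, and turns $T$ into a weighted tree $T_U$ on the same nodes as $G_U$. We call the nodes of $U$ \emph{terminals}. Every other node is a leaf of $T_U$ adjacent to a terminal.

\begin{lemma}\label{lem:aux}
For every super-node $U$, the graph $G_U$ belongs to $\calF$. For distinct $p,u\in U$, it has a unique minimum $pu$-cut. When $T_U$ is rooted at $p$, the side of $u$ in this cut is the set of descendants of some terminal.
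\end{lemma}

\begin{proof}
A branch is a side of a minimum cut of $G$, so it is connected in $G$. Hence $G_U$ is a minor of $G$. The cuts of $G_U$ are the cuts of $G$ that split no branch, with the same capacities. The unique minimum $pu$-cut of $G$ is defined by an edge on the $pu$-path in $T$. This path lies in $U$, so the cut splits no branch and is the unique minimum in $G_U$ too. The side of $u$ consists of the descendants of the lower endpoint of that edge.
\end{proof}

When $U$ and the \emph{pivot} $p$ are understood, $S_u$ denotes the side of $u$ in this cut. It is connected in $G_U$. By the lemma, any two of the sets $S_u$ are disjoint or nested.

\subsection{Overview of the Algorithm}

Suppose $G_U$ has $k$ terminals and $M$ edges. We want to cut off $\Omega(k)$ terminals in expectation, using sets $S_u$ that have at most $k/2$ terminals each, and then recurse on the pieces.

We draw $k$ random targets and let the $i$th one explore volume $O(M/i)$, for a total of $O(M\log k)$. Consider a terminal $u$ whose set $S_u$ has $a\le k/2$ terminals. With probability $\Theta(1/a)$ it appears among the first $k/(2a)$ targets, so in expectation it cuts off a constant number of terminals. Two things can go wrong: the sets may overlap, and a set may exceed its budget. We will see that overlaps lose at most half of the expected gain. A set that exceeds its budget has far more volume per terminal than the average, so disjoint sets of this kind contain few terminals in total.

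\subsection{Full Algorithm}

The recursive procedure receives $H=G_U$ and $U$, and returns $T_U$. The first call has $H=G$ and $U=V$. Write $k=|U|$ and $M=|E(H)|$.

If $k=1$, return the star centered at the terminal, in which the edge to each other node $x$ has weight equal to the total capacity incident to $x$ in $H$. Otherwise, do the following.

\begin{enumerate}
\item \textbf{Pivot.} Draw $p\in U$ uniformly at random, and preprocess $H$ with source $p$.

\item \textbf{Queries.} Draw $u_1,\ldots,u_k\in U$ independently and uniformly at random. For each $i$ with $u_i\ne p$, \emph{keep} the set $S_{u_i}$ if
\begin{equation}\label{eq:keep}
\vol(S_{u_i})\le 64M/i
\qquad\text{and}\qquad
|S_{u_i}\cap U|\le k/2 .
\end{equation}
This is tested by a query with a time limit, as described below.

\item \textbf{Split.} Let $Z_1,\ldots,Z_r$ be the distinct inclusion-maximal kept sets. They are disjoint, and possibly $r=0$. For $j\geq1$, let $U_j=U\cap Z_j$, and form $H_j$ from $H$ by contracting $V(H)\setminus Z_j$ to a node $\bar z_j$. Let $U_0=U\setminus\bigcup_j Z_j$, and form $H_0$ from $H$ by contracting each $Z_j$ to a node $z_j$.

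\item \textbf{Recurse.} Compute a tree for each of $(H_0,U_0),\ldots,(H_r,U_r)$. For each $j\ge1$, delete the leaves $z_j$ and $\bar z_j$, and join their former neighbors by an edge with the weight of the deleted edge at $z_j$. Return the resulting tree.
\end{enumerate}

\paragraph{A query with a budget.}
Let $\tau=t_{mc}(m)$, $u=u_i$ and $B=64M/i$. Note that $B\ge1$, since $k\le M+1$. If $\vol(S_u)\le B$, then the cut has at most $\min\{B,m\}$ edges, and the query for $u$ ends within $B\tau$ steps. We therefore run it for at most $B\tau$ steps and discard $u$ if it has not ended. Any writes made by an interrupted query are logged and undone, at constant overhead.

If the query ends, we mark the reported edges and search $H$ from $u$ along unmarked edges. We discard $u$ as soon as the volume of the reached nodes exceeds $B$. Since $S_u$ is connected, a completed search lists exactly $S_u$, and we count its terminals. Finally, we erase the marks. This decides~\eqref{eq:keep}, and lists $S_u$ if it is kept, in time $O(B\tau)$.\footnote{If $t_{mc}(m)$ is not known, try $\tau=1,2,4,\ldots$, stopping each attempt at the depth $D$ from the proof of Theorem~\ref{thm:main}. A small $\tau$ only causes more sets to be discarded, so an attempt that finishes is correct. This multiplies the first term of the running time by $O(1+\log t_{mc}(m))$.}

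\subsection{Analysis}

We show in turn that the procedure is correct, that it makes progress, and that each level of the recursion is small.

\begin{lemma}\label{lem:correct}
Each $U_j$ is a super-node and $H_j=G_{U_j}$. If the procedure terminates, it returns $T_U$.
\end{lemma}

\begin{proof}
For $k=1$, the tree $T_U$ is a star, and each weight is the capacity of the corresponding cut, as required. For $k\geq2$, root $T_U$ at $p$. By Lemma~\ref{lem:aux}, $Z_j$ is the set of descendants of a terminal $v_j\neq p$. Its parent $v'_j$ is also a terminal, and lies in $U_0$ because the sets $Z_1,\ldots,Z_r$ are disjoint. Thus $U_0,\ldots,U_r$ are the components left when the edges $v_jv'_j$ are deleted from $T[U]$, so they are super-nodes.

For $j\ge1$, the components of $T_U-U_j$ are $V(H)\setminus Z_j$ and the individual non-terminals in $Z_j$. The components of $T_U-U_0$ are $Z_1,\ldots,Z_r$ and the individual non-terminals outside them. Hence the contractions of Step~3 turn $G_U$ into $G_{U_j}$, and would turn $T_U$ into $T_{U_j}$. The edge $v_jv'_j$ becomes $v_j\bar z_j$ in $T_{U_j}$ and $z_jv'_j$ in $T_{U_0}$. Every other edge of $T_U$ appears unchanged in exactly one of these trees. By induction on the recursion, Step~4 reassembles $T_U$.
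\end{proof}

The next lemma is the core of the proof.

\begin{lemma}\label{lem:progress}
If $k\geq2$, the expected number of terminals in the union of the kept sets is at least $k/64$.
\end{lemma}

\begin{proof}
First fix $p$. For a terminal $u\ne p$, let $a(u)=|S_u\cap U|$, and let $g(p)$ be the number of such $u$ with $a(u)\le k/2$. Call an index $i$ a \emph{candidate} if $u_i\ne p$ and $a(u_i)\le k/(2i)$. Set $x_i=a(u_i)$ for a candidate, and $x_i=0$ otherwise. The expected contribution of a terminal $u\ne p$ to $\sum_i x_i$ is
\[
\mu(u):=\sum_{i=1}^k\Ex\big[x_i\cdot\one\{u_i=u\}\big]
=\frac{a(u)}{k}\left\lfloor\frac{k}{2a(u)}\right\rfloor .
\]
Thus $\mu(u)\le 1/2$ always, and $\mu(u)\ge1/4$ when $a(u)\le k/2$. In particular, $\Ex\sum_i x_i\ge g(p)/4$.

\emph{Overlaps.} Call a candidate $j$ \emph{exposed} if $u_j\notin S_{u_i}$ for every other candidate $i$. The sets $S_{u_j}$ of exposed candidates are pairwise disjoint: if two of them met, one would contain the other, and hence its target. Let $X$ be the sum of $x_j$ over the exposed candidates. Then
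\[
X\ \ge\ \sum_j x_j\ -\sum_{\text{candidates }i}\ \ \sum_{j\ne i}x_j\cdot\one\{u_j\in S_{u_i}\},
\]
because each unexposed candidate is subtracted at least once. Condition on a value of $u_i$ that makes $i$ a candidate. The other targets are independent of $u_i$, so the inner sum has expectation at most $\sum_{u\in S_{u_i}\cap U}\mu(u)\le x_i/2$. It follows that
\[
\Ex[X\mid p]\ \ge\ \tfrac12\,\Ex\Big[\sum_i x_i\ \Big|\ p\Big]\ \ge\ g(p)/8 .
\]

\emph{The pivot.} For each pair of terminals $\{s,t\}$, some side of their unique minimum cut has at most $k/2$ terminals, so the pair is counted in $g(s)$ or in $g(t)$. Hence $\sum_p g(p)\ge\binom k2$, and a uniform pivot has $\Ex\, g(p)\ge(k-1)/2\ge k/4$. Therefore $\Ex X\ge k/32$.

\emph{Budgets.} A candidate satisfies the second condition in~\eqref{eq:keep}. If the set of an exposed candidate $j$ is not kept, then
\[
\vol(S_{u_j})>\frac{64M}{j}\ge\frac{128M}{k}\,x_j .
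\]
These sets are disjoint, so their volumes sum to at most $2M$, and their values $x_j$ sum to at most $k/64$. Thus the kept sets always contain at least $X-k/64$ terminals, and this has expectation at least $k/64$.
\end{proof}

The following size bound is from~\cite[Section~3.4]{AKT20}. We give a condensed version of its charging argument.

\begin{lemma}\label{lem:size}
If $\calP$ is a partition of $V$ into super-nodes, then $\sum_{U\in\calP}|E(G_U)|\le m+2n$.
\end{lemma}

\begin{proof}
Root $T$ anywhere. Call a branch of $U$ \emph{upper} if it contains the root, and \emph{lower} otherwise. Each lower branch is the set of descendants of a node. Over all $U\in\calP$, the lower branches correspond to the $|\calP|-1$ tree edges between different parts.

Since $G_U$ has no parallel edges, the number of its edges at the contracted upper branch, if there is one, is at most $|U|$ plus the number of lower branches of $U$. These bounds sum to less than $2n$.

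Any other edge of $G_U$ comes from an edge $xy$ of $G$ whose endpoints avoid the upper branch and are not in the same lower branch. The lowest common ancestor of $x$ and $y$ then lies in $U$. This happens for only one part $U$, so there are at most $m$ such edges in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} under Assumption~\ref{ass:unique}]
Let $\calP_d$ consist of the terminal sets of the calls at depth $d$, together with the singletons at which the recursion has already ended. By Lemma~\ref{lem:correct}, this is a partition of $V$ into super-nodes.

\emph{Depth.} Let $\Phi_d$ count the ordered pairs of distinct nodes that share a part of $\calP_d$. In a part of size $k\ge2$, Step~3 separates each terminal in a kept set from at least $k/2$ other terminals. By Lemma~\ref{lem:progress}, it separates in expectation at least $k^2/128$ of the part's $k(k-1)$ ordered pairs. Hence
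\[
\Ex[\Phi_{d+1}\mid\calP_d]\le(1-1/128)\,\Phi_d .
\]
For $D=\lceil128(\gamma+3)\ln n\rceil$ we get $\Pr[\Phi_D\geq1]\le\Ex\,\Phi_D\le n^2e^{-D/128}\le n^{-\gamma}/2$. When $\Phi_D=0$, the recursion ends by depth $D$, and its output is $T$ by Lemma~\ref{lem:correct}.

\emph{Time.} Consider a call on a graph with $M\le m$ edges, excluding its recursive calls. Step~1 takes time $t_p(M)\le (M/m)\,t_p(m)$. Step~2 takes time $O(\sum_{i\le k}\tau M/i)=O(\tau M\log n)$, and the kept sets have total size $O(M\log n)$. To find the maximal ones, scan them by decreasing cardinality, and select a set if its target is not in a set already selected. Each edge of $H$ contributes to at most three graphs $H_j$, and parallel edges can be merged by sorting. So Steps~3 and~4, and likewise the base case, take time $O(M\log n)$.

By Lemma~\ref{lem:size}, the values of $M$ at one depth sum to $O(m)$. Each depth therefore costs $O(t_p(m)+m\tau\log n)$, and with probability at least $1-n^{-\gamma}/2$ there are $O(\log n)$ depths.
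\end{proof}

\subsection{Unique Minimum Cuts via Perturbation}\label{sec:perturb}

It remains to arrange Assumption~\ref{ass:unique}. We use the Isolation Lemma of Mulmuley, Vazirani and Vazirani~\cite{MVV87}: if each element of an $m$-element set gets an independent uniform weight from $\{1,\ldots,N\}$, then any fixed nonempty family of subsets has a unique member of minimum weight with probability at least $1-m/N$.

\begin{proposition}\label{prop:perturb}
Let $N=mn^{\gamma+2}$ and $L=mN+1$. Set $c'(e)=L\cdot c(e)+\rho(e)$, where the values $\rho(e)$ are independent and uniform in $\{1,\ldots,N\}$. With probability at least $1-n^{-\gamma}/2$, the capacities $c'$ satisfy Assumption~\ref{ass:unique}. Moreover, any cut-equivalent tree for $c'$ becomes one for $c$ when each weight $W$ is replaced by $\lfloor W/L\rfloor$.
\end{proposition}

\begin{proof}
Every edge set $F$ has $\rho(F)<L$, and so $c(F)=\lfloor c'(F)/L\rfloor$. Thus the minimum $st$-cuts for $c'$ are those minimum $st$-cuts for $c$ that minimize $\rho$. In a connected graph a cut is determined by its edges. The Isolation Lemma and a union bound over the pairs $s,t$ give failure probability at most $\binom n2 m/N\le n^{-\gamma}/2$.

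After rounding, the weight of each tree edge is the $c$-capacity of its cut. Every edge on the tree's $st$-path defines an $st$-cut, and at least one of these cuts is minimum for $c'$, hence for $c$. So every lightest edge on the path defines a minimum $st$-cut for $c$.
\end{proof}

The perturbation leaves the underlying graph unchanged, and all capacities, including their sums in auxiliary graphs, still have $O(\log n)$ bits. We run the algorithm on $c'$ and round the weights of its output. The total failure probability is at most $n^{-\gamma}$, which completes the proof of Theorem~\ref{thm:main}.

\section{Algorithm for an Output Sensitive Data Structure}

To complete the equivalence, we prove the easier direction. The reduction to range reporting is that of~\cite[Theorem~4.1]{AKT20}, here implemented with a plain binary tree.

\begin{theorem}\label{thm:converse}
Given $G$ and a cut-equivalent tree $T$ of $G$, one can deterministically build in time $O(m\log n)$ a data structure that, for any $s\neq t$, lists the $\ell$ edges of a minimum $st$-cut in time $O(\ell\log n)$.
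\end{theorem}

\begin{proof}
Root $T$ and number its nodes in preorder, so the descendants of each node form an interval. For each node and each power of two, store the ancestor at that distance and the lightest edge on the way to it. These tables give a lightest edge on the $st$-path in time $O(\log n)$. Let $[a,b]$ be the interval of descendants of its lower endpoint.

During preprocessing, replace each edge of $G$ by two opposite arcs and sort the arcs by tail. Build a balanced binary tree over this list, and store at each of its vertices the smallest and the largest head below it. The edges of the cut correspond one-to-one to the arcs with tail in $[a,b]$ and head outside $[a,b]$. The arcs with tail in $[a,b]$ are consecutive, so they are the leaves of $O(\log n)$ subtrees, which can be found in time $O(\log n)$. Traverse these subtrees, entering a vertex only if its smallest head is less than $a$ or its largest head is greater than $b$. Every vertex entered has a desired arc below it, so the traversal reports all $\ell\ge1$ of them in time $O(\ell\log n)$.
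\end{proof}

\end{document}
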